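\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\arXiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lie}[2]{[#1,#2]_{\mathrm{Lie}}}
\newcommand{\ld}[1]{\mathcal{L}_{#1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\orb}{\mathcal{F}}

\begin{document}

\title{Generalized Complex Reduction\\ by the Marsden--Weinstein Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
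We give a short proof of the Sti\'enon--Xu reduction theorem for generalized
complex structures, under its original hypothesis. In a chart $U$, a
generalized almost complex structure is an ordinary two-form on $T^*U$, and it
is integrable exactly when the differential of this form vanishes on the
$\sqrt{-1}$-eigenbundle. Integrability of the reduced structure then follows,
as in symplectic reduction, because $d$ commutes with pullbacks. The proof uses
no invariant sections, no functoriality of the Courant bracket and no constant
rank assumption. Generalized K\"ahler reduction follows as a consequence.
\end{abstract}

\tableofcontents

\section{Introduction}

Symplectic forms are among the basic examples of the generalized complex
structures of Hitchin and Gualtieri \cite{Hitchin,Gualtieri}, and the
Marsden--Weinstein quotient \cite{MW} is the model for reducing such
structures. There, a level set $M_0$ of a momentum map on $(M,\omega)$ is
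divided by a group $G$. Linear algebra and invariance give a nondegenerate
two-form $\omega_G$ on $M_G=M_0/G$ with $\omega|_{M_0}=\pi^*\omega_G$, where
$\pi$ is the projection. To see that $\omega_G$ is closed, one applies $d$ to
this equation.

Sti\'enon and Xu \cite[Theorem~4.6]{SX} extended the construction to a
$G$-invariant generalized complex structure $J$ and an invariant submanifold
$M_0$ on which $G$ acts freely and properly. A natural subbundle $B$ of
$(TM\oplus T^*M)|_{M_0}$ projects onto $TM_G\oplus T^*M_G$. Their theorem
says that $J$ induces a generalized complex structure $J_G$ on $M_G$ as soon
as every vector of $TM_G\oplus T^*M_G$ is the projection of a value of a smooth
local section of $B\cap JB$. The rank of $B\cap JB$ may vary.

Their proof is much longer than the symplectic one. They transport the two
eigenbundles of $J$ to $M_G$ as pointwise Dirac structures and determine when
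the images are transverse. They then use slices to lift sections of these
images to invariant sections on open subsets of $M$, and show that the Courant
bracket of two lifts is a lift of the bracket. This suggests a question.

\begin{quote}
Can the integrability of $J_G$ be obtained, like the closedness of $\omega_G$,
by differentiating a relation between two-forms?
\end{quote}

We show that it can. In a chart $U$, the tangent spaces of $T^*U$ are the
fibres of $TU\oplus T^*U$, so $\Omega=\ip{J\,\cdot}{\cdot}$ is a two-form on
$T^*U$. The structure $J$ is integrable exactly when $d\Omega$ vanishes on its
$\ii$-eigenbundle. In a chart adapted to $M_0$ and $\pi$, the fibres of $B$ are
the tangent spaces of a submanifold $C\subset T^*U$, and the projection of $B$
is the differential of a map $P\colon C\to T^*M_G$. The symplectic equation is
replaced by
\[
B\cap JB\ \subset\ \ker\big(\Omega|_C-P^*\Omega_G\big).
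\]
This is enough, because the differential of a two-form vanishes on any three
vector fields that lie in the kernel of the form. The vector fields need not
be projectable, so the sections supplied by the hypothesis serve without being
made invariant or extended off $M_0$.

Several other approaches to reduction exist, most of them in more general
settings than ours. Bursztyn, Cavalcanti and Gualtieri \cite{BCG} reduce an
exact Courant algebroid and then the Dirac structures in it. Vaisman
\cite{Vaisman} reduces the tensor components of $J$, under hypotheses of
Marsden--Ratiu type. Later treatments use graded symplectic manifolds
\cite{BCMZ}, Courant algebroid relations \cite{DMS} or, for Dirac reduction,
Dirac structures along a submanifold \cite{AAFM}. The most direct argument we
know, and the closest to ours, is Zambon's \cite[Proposition~6.1]{Zambon}. He
reduces the endomorphism $J$ itself, assuming in effect that $B\cap JB$ has
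constant rank. His argument rests on the construction of the reduced bracket
from basic sections. Thus, as in \cite{SX,BCG}, one has to produce sections
that descend to the quotient and prove that their brackets descend. These two
steps are the ones we remove. The only computation with the Courant bracket
that remains is Proposition~\ref{prop:criterion}, which involves no
submanifold, map or group.

Some of our ingredients are borrowed. Formula \eqref{eq:JG} for $J_G$ is
\cite[Theorem~5.1]{SX}, and in working with $J$ directly we follow
\cite{Zambon}. Proposition~\ref{prop:criterion} recasts the flat case of the
standard expression for the bracket in terms of a torsion-free generalized
connection; see \cite[Section~2.2]{CD}. Generalized complex structures are
transferred to the manifold $T^*M$ in \cite{David}, and reading sections of
$TM\oplus T^*M$ as vector fields on a doubled space is customary in double
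field theory \cite{HZ}. What we have not found elsewhere is the kernel
inclusion above and its use for reduction. No result from these papers is
assumed in the proof.

Section~\ref{sec:gcs} contains the integrability criterion,
Section~\ref{sec:JG} the construction of $J_G$, and Section~\ref{sec:red} the
main theorem. Section~\ref{sec:GK} deduces generalized K\"ahler reduction.

\paragraph{Notations}
We write $\TT M=TM\oplus T^*M$ and $\ii=\sqrt{-1}$. The annihilator of $W$ is
$W^0$ and its complexification is $W_\CC$. Linear maps, forms and brackets are
extended complex linearly. Statements of \cite{SX} and \cite{Zambon} are
numbered as on arXiv.

\section{Generalized complex structures}
\label{sec:gcs}

The bundle $\TT M$ carries the pairing and the Courant bracket
\begin{align*}
\ip{X+\xi}{Y+\eta}&=\tfrac12\big(\xi(Y)+\eta(X)\big),\\
[X+\xi,Y+\eta]&=\Lie{X}{Y}+\ld{X}\eta-\ld{Y}\xi
   +\tfrac12 d\big(\xi(Y)-\eta(X)\big).
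\end{align*}
A \emph{generalized almost complex structure} is a smooth endomorphism $J$ of
$\TT M$ with $J^2=-I$ which is orthogonal, or equivalently skew, for the
pairing. Its $\ii$-eigenbundle $E\subset(\TT M)_\CC$ satisfies $E=E^\perp$. One
calls $J$ \emph{integrable}, or a \emph{generalized complex structure}, if the
sections of $E$ are closed under the Courant bracket. Since $E=E^\perp$, this
means that $\ip{[a,b]}{c}=0$ for all local sections $a,b,c$ of $E$.

We shall use the invariant formula for the exterior derivative in the following
form. If a two-form $\theta$ vanishes identically on each pair of the vector
fields $a,b,c$, then
\begin{equation}\label{eq:cartan}
d\theta(a,b,c)=-\theta(\Lie{a}{b},c)-\theta(\Lie{b}{c},a)-\theta(\Lie{c}{a},b).
\end{equation}

Let a chart identify $U\subset M$ with an open subset of a vector space $V$.
Then $T^*U=U\times V^*$ is open in $V\oplus V^*$, and its tangent space at any
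point over $u\in U$ is $V\oplus V^*=\TT_uM$. In this way sections of $\TT U$
become vector fields on $T^*U$, and
\[
\Omega(a,b)=\ip{Ja}{b}
\]
becomes a two-form on $T^*U$. Their coefficients depend only on $u$, so
$d\Omega$ may be evaluated on vectors of $\TT_uM$. We write $\partial_a$ for
the directional derivative along $a$. Thus
$\Lie{a}{b}=\partial_ab-\partial_ba$, and $\partial_{X+\xi}=\partial_X$ on
functions of $u$.

\begin{prop}\label{prop:criterion}
For all sections $a,b,c$ of $E$ over $U$,
\[
d\Omega(a,b,c)=2\ii\,\ip{[a,b]}{c}.
\]
Hence $J$ is integrable on $U$ if and only if $d\Omega$ vanishes on all triples
of vectors of $E_u$, for every $u\in U$.
\end{prop}

\begin{proof}
Put $S=\ip{\partial_ab}{c}+\ip{\partial_bc}{a}+\ip{\partial_ca}{b}$.
Differentiating $\ip{a}{c}=0$ along $b$ gives
\begin{equation}\label{eq:lie}
\ip{\Lie{a}{b}}{c}=\ip{\partial_ab}{c}+\ip{\partial_bc}{a}.
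\end{equation}
We have $\Omega(\cdot,c)=-\ip{\cdot}{Jc}=-\ii\ip{\cdot}{c}$, and likewise for
$a$ and $b$. So \eqref{eq:cartan} applies to $\Omega$, and summing
\eqref{eq:lie} cyclically yields $d\Omega(a,b,c)=2\ii S$.

Now write $a=X+\xi$, $b=Y+\eta$, and let $Z$ be the vector part of $c$. Since
$\eta(X)=-\xi(Y)$, the one-form part of $[a,b]$ is
$\ld{X}\eta-\iota_Yd\xi$. Its value on $Z$ is
\[
(\partial_X\eta-\partial_Y\xi)(Z)+\eta(\partial_ZX)+(\partial_Z\xi)(Y)
=(\partial_X\eta-\partial_Y\xi)(Z)+2\ip{\partial_ca}{b}.
\]
Therefore $\ip{[a,b]}{c}=\ip{\Lie{a}{b}}{c}+\ip{\partial_ca}{b}$, which equals
$S$ by \eqref{eq:lie}.
\end{proof}

\section{\texorpdfstring{Construction of $J_G$}{Construction of JG}}
\label{sec:JG}

From now on a Lie group $G$ acts on $M$, and $J$ is a generalized complex
structure that commutes with the induced action on $\TT M$. We fix an invariant
submanifold $M_0$ on which the action is free and proper. Let $\orb$ be its
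foliation by orbits and $\pi\colon M_0\to M_G=M_0/G$ the projection. Set
\[
B=TM_0\oplus(T\orb)^0\subset\TT M|_{M_0},\qquad D=B\cap JB .
\]
Each $D_m$ is a $J$-stable subspace of $B_m$, whose dimension may depend on
$m$. A smooth section of $D$ means a smooth section of $B$ with values in $D$.

For $X+\xi\in B_m$, the covector $\xi$ annihilates $\ker\pi_*$. So there is a
unique $\xi'\in T^*_{\pi(m)}M_G$ with $\xi'(\pi_*Y)=\xi(Y)$ for all
$Y\in T_mM_0$. This defines a fibrewise surjective bundle map
\[
\Pi\colon B\to\TT M_G,\qquad \Pi(X+\xi)=\pi_*X+\xi'.
\]
It is $G$-invariant, and by the definition of $\xi'$ it satisfies
\begin{equation}\label{eq:isom}
\ip{\Pi a}{\Pi b}=\ip{a}{b},\qquad\forall a,b\in B_m.
\end{equation}

The hypothesis of \cite[Theorem~4.6]{SX} is the following.
\begin{itemize}
\item[(H)] Every $v\in\TT_nM_G$, $n\in M_G$, equals $\Pi\zeta(m)$ for some
$m\in\pi^{-1}(n)$ and some smooth section $\zeta$ of $D$ defined near $m$
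in $M_0$.
\end{itemize}
After translating $\zeta$ by an element of $G$, we may take for $m$ any
prescribed point of $\pi^{-1}(n)$.

\begin{prop}\label{prop:JG}
If \textup{(H)} holds, there is a unique generalized almost complex structure
$J_G$ on $M_G$ such that
\begin{equation}\label{eq:JG}
J_G\,\Pi a=\Pi Ja,\qquad\forall a\in D.
\end{equation}
\end{prop}

\begin{proof}
Let $n=\pi(m)$. By (H), $\Pi(D_m)=\TT_nM_G$. For $a,b\in D_m$,
Eq.~\eqref{eq:isom} gives
\[
\ip{\Pi Ja}{\Pi b}=\ip{Ja}{b}=-\ip{a}{Jb}=-\ip{\Pi a}{\Pi Jb}.
\]
Hence $\Pi a=0$ forces $\Pi Ja=0$, and \eqref{eq:JG} on $D_m$ defines a skew
endomorphism of $\TT_nM_G$ with square $-I$. It does not depend on
$m\in\pi^{-1}(n)$, because $J$ and $\Pi$ are $G$-invariant.

For smoothness, choose sections $\zeta_k$ of $D$ near $m$ such that the
$\Pi\zeta_k(m)$ form a basis, and a local section $s$ of $\pi$ with $s(n)=m$.
Near $n$ the $\Pi\zeta_k\circ s$ form a smooth frame, which $J_G$ sends to the
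smooth sections $\Pi J\zeta_k\circ s$.
\end{proof}

\section{Reduction using two-forms}
\label{sec:red}

We can now prove the reduction theorem.

\begin{thm}[Sti\'enon--Xu]\label{thm:main}
Let $J$ be a generalized complex structure on $M$, invariant under a Lie group
$G$, and let $M_0$ be an invariant submanifold on which $G$ acts freely and
properly. If \textup{(H)} holds, then \eqref{eq:JG} defines a generalized
complex structure $J_G$ on $M_G=M_0/G$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:JG}, only integrability is left. Choose coordinates
$(x,y,z)$ on an open set $U\subset M$ and $x$ on an open set $U_G\subset M_G$
such that $U_0=\{z=0\}$ is open in $M_0$ and $\pi(x,y,0)=x$ maps $U_0$ onto
$U_G$. Such sets $U_G$ cover $M_G$. Let $\Omega$ on $T^*U$ and $\Omega_G$ on
$T^*U_G$ be the two-forms of $J$ and $J_G$.

Write $(p,q,r)$ for the coordinates on $V^*$ dual to $(x,y,z)$. For every
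$m\in U_0$, the fibre $B_m$ is the subspace $\{z=0,\ q=0\}$ of $V\oplus V^*$,
and $\Pi$ is the linear map that keeps the components $(x,p)$. The same
equations define a submanifold and a map covering $\pi$:
\[
C=\{z=0,\ q=0\}\subset T^*U,\qquad
P\colon C\to T^*U_G,\quad P(x,y,0,p,0,r)=(x,p).
\]
At a point over $m$, the tangent space of $C$ is $B_m$ and the differential of
$P$ is $\Pi$. Consider the two-form
\[
\theta=\Omega|_C-P^*\Omega_G
\]
on $C$. If $a\in D_m$ and $b\in B_m$, then $Ja\in B_m$, so \eqref{eq:JG} and
\eqref{eq:isom} give
\[
\theta(a,b)=\ip{Ja}{b}-\ip{\Pi Ja}{\Pi b}=0 .
\]
Thus smooth local sections $a_1,a_2,a_3$ of $D_\CC$ are vector fields on $C$
that lie in the kernel of $\theta$. By \eqref{eq:cartan},
$d\theta(a_1,a_2,a_3)=0$. Since $d$ commutes with pullbacks, this says that, at
each point,
\begin{equation}\label{eq:key}
d\Omega_G(\Pi a_1,\Pi a_2,\Pi a_3)=d\Omega(a_1,a_2,a_3).
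\end{equation}

Let $m\in U_0$, and let $v_1,v_2,v_3$ lie in the $\ii$-eigenspace of $J_G$ at
$\pi(m)$. Applying (H) to real and imaginary parts, we get smooth local
sections $\zeta_k$ of $D_\CC$ with $\Pi\zeta_k(m)=v_k$. The sections
$a_k=\frac12(\zeta_k-\ii J\zeta_k)$ take values in $E\cap D_\CC$, and
$\Pi a_k(m)=v_k$ by \eqref{eq:JG}. For these sections the right side of
\eqref{eq:key} vanishes, by Proposition~\ref{prop:criterion}. Hence
$d\Omega_G(v_1,v_2,v_3)=0$, and the same proposition shows that $J_G$ is
integrable on $U_G$.
\end{proof}

\begin{rmk}
In \cite{SX} the reduced structure is defined by declaring its
$\ii$-eigenbundle to be $\Pi(E\cap B_\CC)$. It coincides with $J_G$. Indeed,
$E\cap B_\CC$ is $J$-stable and so lies in $D_\CC$. By \eqref{eq:JG}, $\Pi$
maps it into the $\ii$-eigenbundle of $J_G$, and the last paragraph of the
proof shows that this map is onto.
\end{rmk}

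The theorem also yields the second form of the result,
\cite[Theorem~4.8]{SX}, which is the last assertion of the next corollary. The
density argument in the proof is a standard one for images of Dirac
structures; compare \cite[Propositions~5.6 and~5.9]{Bursztyn}. Put
\[
K=T\orb\oplus(TM_0)^0=B^\perp=\ker\Pi .
\]

\begin{cor}
In place of \textup{(H)}, assume that $JK\cap B\subset K$. Then \eqref{eq:JG}
defines $J_G$ on each fibre, and $J_G$ is a generalized complex structure if
and only if it is smooth. This is the case when every element of $D$ extends to
a smooth local section of $D$.
\end{cor}

\begin{proof}
Taking orthogonals gives $B\subset JB+K$. As $K\subset B$, we get $B=D+K$, so
$\Pi(D_m)=\TT_{\pi(m)}M_G$ for all $m$. This is all that the first paragraph of
the proof of Proposition~\ref{prop:JG} uses. It also gives (H) when every
element of $D$ extends to a smooth local section.

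In general, $D$ is the kernel of the bundle map $B\to\TT M|_{M_0}/B$ induced by
$J$. It is therefore a smooth subbundle over the open, dense, invariant set
$O\subset M_0$ where its rank is locally constant. Theorem~\ref{thm:main},
applied to $O$, shows that $J_G$ is integrable on the dense open set $\pi(O)$.
If $J_G$ is smooth, it is integrable everywhere by continuity.
\end{proof}

\begin{examples}
\begin{enumerate}
\item Let $J$ come from a symplectic form $\omega$, and let $M_0$ be a regular
zero level of an equivariant momentum map. Then $\omega$ maps $TM_0$ onto
$(T\orb)^0$, so $D=B$ and $\theta=0$. The proof above amounts to
differentiating $\Omega|_C=P^*\Omega_G$.

\item Let $M=\CC^3$, with complex structure $j$, and let $\Lambda$ be the real
part of the holomorphic Poisson bivector
$w_1\,\partial_{w_2}\wedge\partial_{w_3}$. Then
$J(X+\xi)=jX+\Lambda^\sharp\xi-j^*\xi$ is a generalized complex structure
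\cite{Gualtieri}. Take $G$ trivial and let $M_0$ be the $w_1$-axis. Here
$D=TM_0\oplus\ker\Lambda^\sharp$ contains $TM_0$ and the real and imaginary
parts of $dw_1$, so (H) holds. At the origin the rank of $D$ jumps from $4$ to
$8$, and that of $JK\cap B$ from $0$ to $4$. So Theorem~\ref{thm:main} covers
cases that a constant rank hypothesis excludes.
\end{enumerate}
\end{examples}

\section{Generalized K\"ahler reduction}
\label{sec:GK}

With the sign convention of \cite{SX}, two commuting generalized complex
structures $J_1,J_2$ form a \emph{generalized K\"ahler structure} if
$\ip{J_1J_2a}{a}>0$ for all $a\neq0$. Formula \eqref{eq:JG} carries both
conditions to the quotient, which recovers \cite[Theorem~6.3]{SX}.

\begin{thm}[Sti\'enon--Xu]
Let $(J_1,J_2)$ be a $G$-invariant generalized K\"ahler structure on $M$, and
let $M_0$ be as above. Suppose that \textup{(H)} holds with $D$ replaced by
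\[
D'=B\cap J_1B\cap J_2B\cap J_1J_2B .
\]
Then $J_1$ and $J_2$ induce a generalized K\"ahler structure
$(J_{1G},J_{2G})$ on $M_G$.
\end{thm}

\begin{proof}
Since $D'\subset B\cap J_kB$, Theorem~\ref{thm:main} applies to $J_k$ for
$k=1,2$. Both structures preserve $D'$, so for $a\in D'$ Eqs.~\eqref{eq:JG} and
\eqref{eq:isom} give
\[
J_{1G}J_{2G}\,\Pi a=\Pi J_1J_2a=J_{2G}J_{1G}\,\Pi a,\qquad
\ip{J_{1G}J_{2G}\,\Pi a}{\Pi a}=\ip{J_1J_2a}{a}.
\]
The claim follows because $\Pi(D')=\TT M_G$.
\end{proof}

\end{document}
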